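\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[teo]{Question}
\newtheorem{condition}[teo]{Condition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Db}{\mathrm{D}^b}
\renewcommand{\O}{\mathscr{O}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
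\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Bridgeland moduli spaces of points and contractions of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be any stability condition in the principal component of a smooth, projective surface $S$ for which some skyscraper sheaf is stable. We prove that the rational map from $S$ to the moduli space $M_\sigma([pt])$ is a morphism, and that the normalization of its image has rational singularities. In particular, no sequence of wall-crossings produces a blow-up of $S$. This gives the converse of a theorem of Toda: the smooth surfaces obtained in this way are exactly the blow-downs of $S$.

The other components of the moduli space behave very differently. If $S$ contains a smooth rational curve of self-intersection at most $-3$, we show that the dimension of $M_\sigma([pt])$ is unbounded as $\sigma$ varies.
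\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every smooth, complex projective surface $S$ carries Bridgeland stability conditions for which all skyscraper sheaves are stable \cite{Bri08, AB13}. Let $\Stab^\dagger(S)$ be the connected component of $\Stab(S)$ containing them. For these stability conditions, the moduli space $M_\sigma([pt])$ of semistable objects with the class and phase of a point is $S$ itself. Toda discovered that varying $\sigma$ can run the minimal model program.

\begin{teo}[Toda, \cite{Tod13, Tod14}] \label{teo:toda}
Let $f\colon S \to T$ be a birational morphism of smooth, projective surfaces. Then there is $\sigma \in \Stab^\dagger(S)$ such that $y \mapsto Lf^\ast\O_y$ defines an isomorphism $T \cong M_\sigma([pt])$.
\end{teo}

Now take any $\sigma \in \Stab^\dagger(S)$ for which some skyscraper sheaf is stable. The assignment $x \mapsto \O_x$ identifies a dense open subset of $S$ with an open subset of $M_\sigma([pt])$. We call its closure the \emph{main component}. It is a birational model of $S$.

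\begin{question} \label{question:main}
Which birational models of $S$ arise as main components?
\end{question}

The known results mostly concern stability conditions next to the geometric chamber. Tramel and Xia \cite{TX22} constructed a wall attached to a smooth rational curve of self-intersection $-n$. For $n \geq 3$, crossing it replaces $S$ by the union of $S$ and a projective space $\mathbb{P}^{n-1}$. Chou \cite{Cho24} constructed boundary points of the geometric chamber from ADE contractions. Vilches \cite{Vil25} did so for a large class of chains of rational curves, with a view towards their moduli spaces of points. He also showed that a contraction giving a limit of Arcara--Bertram stability conditions cannot contract a smooth curve of positive genus. On K3 surfaces, spherical twists give access to all chambers \cite{Bri08, BM14b}; see also \cite{Ouc26}.

For a general surface, such a chamber-by-chamber analysis is not available. The space $\Stab^\dagger(S)$ has been described in very few cases (see \cite{DV26} for an account), and its chambers need not be related by autoequivalences. Nor is there an evident reason for the models to be dominated by $S$. For instance, varying the stability parameter for point-like objects on an orbifold surface does produce non-minimal resolutions \cite{Ish20}. Our main result applies to all surfaces, and to all chambers and walls.

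\begin{teo} \label{teo:main}
Let $S$ be a smooth, projective surface, and let $\sigma \in \Stab^\dagger(S)$. Assume that some skyscraper sheaf is $\sigma$-stable.
\begin{enumerate}
\item The rational map $x \mapsto \O_x$ extends to a morphism $g\colon S \to M_\sigma([pt])$, which is induced by a family of $\sigma$-semistable objects over $S$.
\item The normalization $T$ of the main component $g(S)$ is a projective surface with rational singularities.
\end{enumerate}
\end{teo}

The hypothesis is needed only to make sense of the map. We do not assume that all skyscraper sheaves are semistable, or that they lie in a common heart. Combining this with Theorem \ref{teo:toda} settles Question \ref{question:main} for smooth models.

\begin{cor}
A smooth, projective surface $T$ is isomorphic to the main component for some $\sigma \in \Stab^\dagger(S)$ if and only if there is a birational morphism $S \to T$.
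\end{cor}

One might suspect that Theorem \ref{teo:main} holds because only a few moduli spaces of points exist, all visible near the geometric chamber. Our second result shows that this is false.

\begin{teo} \label{teo:unbounded}
Assume that $S$ contains a smooth rational curve $C$ with $C^2=-n \leq -3$, and put $p=n-1$. For every $j \geq 0$ there is $\sigma \in \Stab^\dagger(S)$ such that $\O_x$ is stable for all $x \notin C$, and such that there is an injective morphism
\[ \Gr(p^j, np^j) \to M_\sigma([pt]). \]
In particular, $\dim M_\sigma([pt]) \geq p^{2j+1}$.
\end{teo}

The case $j=0$ is the projective space of \cite{TX22}. Note that every surface acquires such a curve after three blow-ups.

Here is the idea behind Theorem \ref{teo:main}. Given a curve $\Gamma \subset S$, we complete the family of its stable points to a family of stable objects over all of $\Gamma$. The degree $d(\Gamma)$ of the Bayer--Macr\`i class on this family can be read off from the Harder--Narasimhan filtration of $\O_\Gamma(m)$ for $m \gg 0$. The two outer pieces of this filtration may be long complexes, which we cannot describe. However, their cohomology sheaves are always \emph{pure} (Lemma \ref{lemma:pure}), and this forces the filtration to deform with $\Gamma$. As a result, $d(\Gamma)$ does not drop when $\Gamma$ is made to pass through a prescribed point. It would drop at a point of indeterminacy.

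Let us also say what is not proved here. We do not show that every contraction with rational singularities occurs; for existence results we refer to the papers above. We also leave open whether $\Stab(S)$ is connected. The proof of Theorem \ref{teo:main} applies to any component on which Theorem \ref{teo:moduli}(2) holds.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects the results on families of semistable objects that we use. In Section \ref{sec:trunc} we study the Harder--Narasimhan filtration of a line bundle on a curve. The two parts of Theorem \ref{teo:main} are proved in Sections \ref{sec:ext} and \ref{sec:rat}. Section \ref{sec:unbounded}, which is independent of these, contains the proof of Theorem \ref{teo:unbounded}.

\subsection{Conventions}

The ground field is $\C$. Stability conditions are numerical and have the support property. Functors applied to complexes are derived. We write $H^i(E)$ for cohomology sheaves and $\Hom^k(E,F)=\Hom(E,F[k])$. The sum of these groups over all $k$ (resp.\ over $k \leq 0$) is denoted by $\Hom^\ast$ (resp.\ $\Hom^{\leq 0}$). A sheaf supported on a curve is \emph{pure} if it has no non-zero subsheaf of finite length.

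\section{Preliminaries on moduli spaces} \label{sec:prelim}

\subsection{Notation}

Let $\sigma=(Z,\Ps)$ be a stability condition \cite{Bri07}, with heart $\A=\Ps((0,1])$. We denote by $E_{>1}$, $E_{=1}$, $E_{<1}$ and $E_{\leq 1}$ the parts of the Harder--Narasimhan filtration of $E$ with the indicated phases. The \emph{stable factors} of $E$ are the Jordan--H\"older factors of its Harder--Narasimhan factors, and the \emph{mass} $m_\sigma(E)$ is the sum of $|Z|$ over them. We call $\sigma$ \emph{algebraic} if $Z$ takes values in $\Q+i\Q$. In that case $\A$ is noetherian.

When some skyscraper sheaf is stable, we use the $\C$-action to arrange that it has phase $1$ and that $Z([pt])=-1$. Then $M_\sigma([pt])$ refers to objects of phase $1$.

\subsection{Moduli spaces and families}

\begin{teo}[\cite{HLR25, LLL26, AHLH23}] \label{teo:moduli}
Let $\sigma \in \Stab^\dagger(S)$.
\begin{enumerate}
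\item For every $G \in \Db(S)$ there is a constant $c$ with $\dim \Hom^\ast(G,E) \leq c\, m_\sigma(E)$ for all $E$.
\item Stability and semistability are open in families. The semistable objects of a given class and phase form an algebraic stack of finite type. It has a proper good moduli space, whose closed points correspond to S-equivalence classes.
\end{enumerate}
\end{teo}

Part (1) is the mass--Hom bound. It holds for geometric stability conditions by \cite[Proposition 7.6]{LLL26}, and so on the whole component, where any two masses are comparable. It implies part (2) by \cite{HLR25, AHLH23}.

For $\E \in \Db(\Sigma \times S)$, we let $\Phi_\E\colon \Db(\Sigma) \to \Db(S)$ be the associated integral functor, when $\Sigma$ is projective.

\begin{prop}[{\cite[\S\S 2--3]{AP06}, \cite[\S\S 3--4]{BM14a}}] \label{prop:families}
Let $\sigma$ be algebraic with $Z([pt])=-1$. Let $\Sigma$ be a smooth, connected curve, and let $\E \in \Db(\Sigma \times S)$.
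\begin{enumerate}
\item If one fiber of $\E$ lies in $\A$, then all but finitely many do.
\end{enumerate}
Assume now that $\Sigma$ is projective and that all fibers are semistable of class $[pt]$ and phase $1$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $L$ is ample on $\Sigma$, then $\Phi_\E(L^m) \in \A$ for $m \gg 0$.
\item The number $d(\E)=\Im Z(\Phi_\E(L))$ is the same for all line bundles $L$. It is non-negative, and it vanishes if and only if two general fibers are S-equivalent.
\end{enumerate}
Moreover, a family $\E$ of such objects over a smooth, projective variety $Y$ determines a class $\ell \in \NS(Y)_\R$ with $\ell.\Sigma=d(\E|_\Sigma)$ for all curves $\Sigma \to Y$.
\end{prop}

\section{Filtrations of sheaves on curves} \label{sec:trunc}

\subsection{Setup} \label{subsec:setup}

Fix $\sigma$ as in Theorem \ref{teo:main}. The walls for the primitive class $[pt]$ are locally finite. Hence we can choose an algebraic $\sigma'$ near $\sigma$ with the following properties: some $\sigma$-stable skyscraper sheaf is $\sigma'$-stable, and every $\sigma'$-semistable object of class $[pt]$ is $\sigma'$-stable and $\sigma$-semistable.

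By openness there is a reduced curve $W \subset S$ such that, for all $x \in U = S \setminus W$, the sheaf $\O_x$ is stable of phase $1$ for both $\sigma$ and $\sigma'$. Deformations of skyscraper sheaves are skyscraper sheaves, so $U$ is an open subset of both moduli spaces.

As $\chi(\O_S,\O_x)=1$, the proper algebraic space $M'=M_{\sigma'}([pt])$ carries a universal family. This induces a morphism $M' \to M_\sigma([pt])$. Choose a composition $\pi\colon Y \to S$ of blow-ups of points over $W$ such that $U \to M'$ extends to a morphism $h\colon Y \to M'$. Let $\E \in \Db(Y \times S)$ be the pullback of the universal family. After twisting by a line bundle on $Y$, we may assume that
\[ \E|_{U \times S} \cong \O_\Delta|_{U \times S}. \]
In this section and the next one, $Z$, $\Ps$ and $\A$ refer to $\sigma'$.

\subsection{Supports}

\begin{lemma} \label{lemma:support}
The following hold for both $\sigma$ and $\sigma'$.
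\begin{enumerate}
\item If $N$ is supported on $W$, then so are $N_{>1}$, $N_{=1}$ and $N_{<1}$.
\item If $\pi(y) \in W$, then all stable factors of $\E_y$ are supported on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be stable of phase $\phi$. We compare it with $\O_x$ for $x \in U$, using Serre duality as in \cite[Lemma 10.1]{Bri08}. If $\phi>1$, then $G|_U$ is locally a complex of free modules in degrees $\leq -1$. If $\phi<1$, it is locally such a complex in degrees $\geq -1$, so that $H^{-1}(G)|_U$ is torsion-free. If $\phi=1$, then either $G=\O_x$ with $x \in U$, or $G|_U=V[1]$ with $V$ locally free.

(1) On $U$ we have $N_{>1} \cong N_{\leq 1}[-1]$. The left side lies in degrees $\leq -1$ and the right side in degrees $\geq 0$, so both vanish. Thus $N_{=1} \cong N_{<1}[-1]$ on $U$. The left side lies in degrees $\leq 0$ and has torsion $H^0$. The right side lies in degrees $\geq 0$ and has torsion-free $H^0$. Again both vanish.

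(2) The support of $\E$ is closed, so it contains the graph of $\pi$. Hence $\E_y$ is not of the form $\O_x$ with $x \in U$. It has no such stable factor either, as both objects have mass one. The remaining stable objects of phase $1$ have rank $\leq 0$, with equality only if they vanish on $U$. We conclude because $\E_y$ has rank zero.
\end{proof}

\subsection{Purity}

The next lemma is the key step. It is a relative of the fact, going back to Mukai's lemma, that rigid sheaves on surfaces have no subsheaves of finite length (cf.\ \cite{KO95}). The spectral sequence is used as in \cite{IU05}.

\begin{lemma} \label{lemma:pure}
Let $F$ be a pure sheaf on a curve meeting $W$ in finitely many points. Consider an exact triangle $A \to F \to F'$, where $A$ is supported on $W$ and $\Hom(A,F')=0$. Then every $H^i(A)$ is pure.
\end{lemma}

\begin{proof}
The image of $H^0(A) \to F$ has finite support, so it is zero. Therefore, for each $i$, the map from $V=H^{i-1}(F')$ to $P=H^i(A)$ is surjective. Its kernel is $F$ if $i=1$, and zero otherwise. The spectral sequence
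\[ E_2^{a,b}=\bigoplus_k \Ext^a(H^k(A),H^{k+b}(F')) \Rightarrow \Hom^{a+b}(A,F') \]
is concentrated in the columns $a=0,1,2$, so its middle column survives. We obtain $\Ext^1(P,V)=0$.

Let $P_0 \subset P$ be the maximal subsheaf of finite length, and let $V_0 \subset V$ be its preimage. The sheaf $Q=P/P_0=V/V_0$ is pure. The supports of $V_0$ and $Q$ meet in finitely many points, so
\[ \Ext^2(Q,V_0) \cong \Hom(V_0,Q \otimes \omega_S)^\vee=0. \]
Thus both maps in
\[ \Hom(P,Q) \to \Ext^1(P,V_0) \to \Ext^1(P_0,V_0) \]
are surjective. Their composition factors through $\Hom(P_0,Q)=0$, and hence $\Ext^1(P_0,V_0)=0$.

As $V_0$ has rank zero, we have $\chi(P_0,V_0)=0$. It follows that $\Ext^2(P_0,V_0) \cong \Hom(V_0,P_0)^\vee$ vanishes too. But $V_0$ surjects onto $P_0$, so $P_0=0$.
\end{proof}

We will combine this with the duality $\DD=R\mathcal{H}om(-,\O_S)[1]$. It sends pure sheaves on curves to pure sheaves. Hence it preserves the class of complexes supported on $W$ whose cohomology sheaves are pure.

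\subsection{The filtration}

Fix a very ample line bundle $\O_S(1)$. Let $\Gamma \subset S$ be a smooth, connected curve not contained in $W$. We identify it with its strict transform $\tilde\Gamma \subset Y$, and we put $\E_\Gamma=\E|_{\tilde\Gamma \times S}$ and
\[ d(\Gamma)=d(\E_\Gamma)=\ell.\tilde\Gamma. \]

\begin{prop} \label{prop:filtration}
There are objects $A_\Gamma \in \Ps(>1)$ and $B_\Gamma \in \Ps(<1)$, supported on $W$, and for every $m \gg 0$ exact triangles
\[ A_\Gamma \to \O_\Gamma(m) \to G_{\Gamma,m}, \qquad K_{\Gamma,m} \to G_{\Gamma,m} \to B_\Gamma, \]
with the following properties.
\begin{enumerate}
\item We have $K_{\Gamma,m} \in \A$ and $\Im Z(K_{\Gamma,m})=d(\Gamma)$.
\item For any fixed $B \in \Ps(<1)$, we have $\Hom(K_{\Gamma,m},B)=0$ once $m$ is large enough.
\item The cohomology sheaves of $A_\Gamma$ and $B_\Gamma$ are pure.
\end{enumerate}
\end{prop}

\begin{proof}
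Let $D$ be the reduced divisor $\Gamma \cap W$ on $\Gamma$, and let $\mathcal{G} \in \Db(\Gamma \times S)$ be the structure sheaf of the graph of the inclusion. The objects $\E_\Gamma$ and $\mathcal{G}$ are isomorphic away from $D \times S$. After twisting $\E_\Gamma$ by a sufficiently negative multiple of $D$, this isomorphism extends to a morphism. We get a triangle
\[ \E_\Gamma \to \mathcal{G} \to \N, \]
where $\N$ is supported on $D \times W$ by Lemma \ref{lemma:support}(2). Write $\Phi=\Phi_{\E_\Gamma}$ and $L=\O_S(1)|_\Gamma$. As $L$ is trivial near $D$, the object $N=\Phi_\N(L^m)$ does not depend on $m$. We obtain triangles
\[ \Phi(L^m) \to \O_\Gamma(m) \to N \xrightarrow{\delta} \Phi(L^m)[1]. \]

For $k \gg 0$ the natural map $\N \to \N(kD)$ is zero. Hence $\N \to \E_\Gamma[1]$ factors through the cone of $\E_\Gamma \to \E_\Gamma(kD)$. It follows that $\delta$ factors through an iterated extension of fibers of $\E_\Gamma$, which lies in $\Ps(1)$.

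Put $A_\Gamma=N_{>1}$ and $B_\Gamma=N_{<1}$. They are supported on $W$ by Lemma \ref{lemma:support}(1). By the previous paragraph $\delta$ vanishes on $A_\Gamma$, so $A_\Gamma \to N$ lifts to $\O_\Gamma(m)$. The cone $G_{\Gamma,m}$ of this lift is an extension of $N_{\leq 1}$ by $\Phi(L^m)$. Let $K_{\Gamma,m}$ be the fiber of $G_{\Gamma,m} \to B_\Gamma$. It fits in a triangle
\[ \Phi(L^m) \to K_{\Gamma,m} \to N_{=1}, \]
and (1) follows from Proposition \ref{prop:families}.

For (2), let $\Phi^R$ be the right adjoint of $\Phi$. We have $\Hom^{\leq 0}(\O_y,\Phi^R B)=0$ for all $y \in \Gamma$. Thus $\Phi^R B$ lies in degrees $\geq 0$ and $H^0(\Phi^R B)$ is torsion-free. Therefore
\[ \Hom(\Phi(L^m),B)=\Hom(L^m,H^0(\Phi^R B))=0 \]
for $m \gg 0$. We also have $\Hom(N_{=1},B)=0$, which gives (2).

Finally, $G_{\Gamma,m} \in \Ps(\leq 1)$, so Lemma \ref{lemma:pure} applies to $A_\Gamma$. Let $J$ be the fiber of $\O_\Gamma(m) \to B_\Gamma$. It is an extension of $K_{\Gamma,m}$ by $A_\Gamma$, so $\Hom(J,B_\Gamma)=0$ for $m \gg 0$ by (2). Applying Lemma \ref{lemma:pure} to $\DD B_\Gamma \to \DD\O_\Gamma(m) \to \DD J$ finishes the proof of (3).
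\end{proof}

\section{Proof of Theorem \ref*{teo:main}: Extension of the map} \label{sec:ext}

\subsection{Deforming the filtration}

\begin{prop} \label{prop:degree}
Let $\{\Gamma_s\}$ be a pencil in $|\O_S(1)|$, with $\Gamma_0$ smooth and not contained in $W$. Then $d(\Gamma_s) \leq d(\Gamma_0)$ for very general $s$.
\end{prop}

\begin{proof}
Restrict to an affine neighborhood $\Sigma$ of $0$ over which all $\Gamma_s$ are smooth and not contained in $W$. Write $A=A_{\Gamma_0}$ and $B=B_{\Gamma_0}$. Fix $m$ large enough for $\Gamma_0$, and let $\mathcal{F}$ be the flat family of sheaves $F_s=\O_{\Gamma_s}(m)$.

By Proposition \ref{prop:filtration}(3), the cohomology sheaves of $A^\vee$ are pure and supported on $W$. The equation of $\Gamma_s$ is therefore a non-zero-divisor on each of them. It follows that $H^k(A^\vee \otimes F_s)=H^k(A^\vee) \otimes F_s$. These sheaves have finite length, and so
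\[ \dim \Hom^k(A,F_s)=\ch_1(H^k(A^\vee)).\Gamma_s \]
does not depend on $s$. The same holds for $\Hom^k(F_s,B)=\Hom^k(\DD B,\DD F_s)$. By cohomology and base change, the maps $A \to F_0 \to B$ extend to maps
\[ \O_\Sigma \boxtimes A \to \mathcal{F} \to \O_\Sigma \boxtimes B. \]

As $\Hom^{\leq 0}(A,B)=0$, the second map factors uniquely through the cone of the first, and likewise on every fiber. We get a family of triangles
\[ A \to F_s \to G_s, \qquad K_s \to G_s \to B, \]
with $K_0=K_{\Gamma_0,m}$. By Proposition \ref{prop:families}(1), we have $K_s \in \A$ for all but finitely many $s$. The numerical class of $K_s$ is constant, so $\Im Z(K_s)=d(\Gamma_0)$.

Now take $s$ outside these finite sets for all $m$ simultaneously. Then take $m$ so large that Proposition \ref{prop:filtration} also applies to $\Gamma_s$, and $\Hom(K_{\Gamma_s,m},B)=0$. Both $G_s$ and $G_{\Gamma_s,m}$ are the truncation $(F_s)_{\leq 1}$. Hence the map $K_{\Gamma_s,m} \to G_s$ lifts to $K_s$. The cone $J$ of this lift fits in triangles
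\[ K_{\Gamma_s,m} \to K_s \to J, \qquad B[-1] \to J \to B_{\Gamma_s}. \]
The first one gives $J \in \Ps(>0)$, and the second one gives $J \in \Ps(<1)$. Therefore
\[ d(\Gamma_0)-d(\Gamma_s)=\Im Z(J) \geq 0. \qedhere \]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo:main}(1)]
Let $x \in S$ be a point over which $\pi$ is not an isomorphism, and let $E_1,\dots,E_r$ be the components of $\pi^{-1}(x)$. Take a general $\Gamma_0 \in |\O_S(1)|$ through $x$, and a general pencil containing it. Then
\[ \pi^\ast\Gamma_0=\tilde\Gamma_0+\sum_k m_kE_k \]
with all $m_k>0$, while $\pi^\ast\Gamma_s=\tilde\Gamma_s$ for general $s$. Proposition \ref{prop:degree} gives
\[ \sum_k m_k\,\ell.E_k=d(\Gamma_s)-d(\Gamma_0) \leq 0. \]
By Proposition \ref{prop:families}(3), every $\ell.E_k$ vanishes, and $h$ contracts every $E_k$.

The image of $(\pi,h)\colon Y \to S \times M'$ is thus finite and birational over $S$, hence isomorphic to $S$. So $h$ factors through a morphism $S \to M'$. Its composition with $M' \to M_\sigma([pt])$ is the required map $g$.
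\end{proof}

\section{Proof of Theorem \ref*{teo:main}: Rational singularities} \label{sec:rat}

We can now take $Y=S$ in Subsection \ref{subsec:setup}. By Lemma \ref{lemma:support}(2), the family $\E \in \Db(S \times S)$ is isomorphic to $\O_\Delta$ outside of $W \times W$.

The morphism $g$ factors through a birational morphism $f\colon S \to T$. Let $\Theta \subset S$ be an effective divisor supported on a fiber of $f$; its support lies in $W$. We will prove that $H^1(\Theta,\O_\Theta)=0$. Following Artin \cite{Art62}, we do so by showing that numerically trivial line bundles on $\Theta$ are trivial.

Let $C$ be a component of $\Theta$, and let $y \in C$ be a smooth point of $W$. An integral curve $\Gamma \subset S$ that is smooth and transverse to $C$ at $y$ cuts out a Cartier divisor on $\Theta$. We call the part $D$ of this divisor supported at $y$ a \emph{transverse divisor} at $y$.

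\begin{lemma} \label{lemma:transverse}
Let $D$ and $D'$ be transverse divisors at general points $y$ and $y'$ of $C$. Then $\O_\Theta(D-D')$ is trivial.
\end{lemma}

\begin{proof}
The map $g|_\Theta$ factors through a local artinian subscheme of $M_\sigma([pt])$. Let $\mathcal{X}$ be its preimage in the stack of $\sigma$-semistable objects. The family $\E$ defines a morphism $\Theta \to \mathcal{X}$. The unique closed point of $\mathcal{X}$ is a polystable object $\bigoplus_a V_a \otimes G_a$, with stabilizer $\prod_a \mathrm{GL}(V_a)$.

By Lemma \ref{lemma:support}(2), the $G_a$ are supported on $W$. So the universal object is supported on $\mathcal{X} \times W$. Tensor it with $\O_\Gamma$ and push forward to $\mathcal{X}$. The resulting perfect complex is a direct sum indexed by the points of $\Gamma \cap W$. Let $\Lambda$ be the determinant of the summand at $y$, and define $\Lambda'$ in the same way from $(\Gamma',y')$.

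The stabilizer acts on the fiber of $\Lambda$ by $\prod_a \det^{\,m_a}$, where $m_a$ is the Euler characteristic of $G_a \otimes \O_\Gamma$ at $y$. By transversality, $m_a$ is the alternating sum of the lengths of the $H^i(G_a)$ at the generic point of $C$. We get the same character for $\Lambda'$. By \cite[Theorem 10.3]{Alp13}, the line bundle $\Lambda \otimes \Lambda'^{-1}$ descends to the good moduli space of $\mathcal{X}$. This space is local and artinian, so $\Lambda \cong \Lambda'$.

It remains to compute the pullback of $\Lambda$ to $\Theta$. The same recipe (restrict to $\Theta \times \Gamma$, take the summand at $y$, push forward, take the determinant) attaches a line bundle on $\Theta$ to every object of $\Db(S \times S)$ supported on $\Delta \cup (W \times W)$. It is additive in exact triangles. The difference $[\E]-[\O_\Delta]$ is a fixed integral combination of structure sheaves of subvarieties of $W \times W$. The contributions are as follows.
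\begin{itemize}
\item The diagonal contributes $\det \O_D=\O_\Theta(D)$.
\item A product $C_1 \times C_2$ of components of $W$ contributes $\O_S(C_1)|_\Theta$ if $C_2=C$, and the trivial bundle otherwise.
\item A subvariety of dimension at most one meets $S \times \{y\}$ in a finite set, as $y$ is general. It contributes the restriction of the determinant of a complex on $S$ with finite support, which is trivial.
\end{itemize}
Thus $\Lambda|_\Theta \cong \O_\Theta(D) \otimes L_C$, where $L_C$ depends only on $C$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}(2)]
Let $L$ be a line bundle on $\Theta$ of degree zero on every component. Write $L=\O_\Theta(H-H')$, where $H$ and $H'$ are general members of very ample linear systems on $\Theta$. Both are sums of transverse divisors at general points, and they have the same number of summands on each component. By Lemma \ref{lemma:transverse}, $L$ is trivial.

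The group $\Pic^0(\Theta)$ is smooth with tangent space $H^1(\Theta,\O_\Theta)$, so this space vanishes. The theorem on formal functions gives $R^1f_\ast\O_S=0$. Finally, the contraction of rational configurations on a projective surface is projective by \cite{Art62}.
\end{proof}

\section{Proof of Theorem \ref*{teo:unbounded}} \label{sec:unbounded}

Let $C \subset S$ be a smooth rational curve with $C^2=-n$, and put
\[ R=\O_C, \qquad R'=\O_C(-1)[1]. \]
Then $[R]+[R']=[pt]$, and the groups $\Hom^k(R,R)$ have dimensions $1,0,p$ for $k=0,1,2$. We start on the wall of \cite{TX22}, make the mass of $R$ very small, and then increase its phase by $j$. The general theory of such nearly massless objects is developed in \cite{BPPW22}, but we will make the estimates directly.

\subsection{The initial wall}

Let $f\colon S \to T$ contract $C$. Choose $\beta \in \Q C$ with $r=-\beta.C-C^2/2 \in (0,1)$, and an ample class $\eta$ on $T$. By \cite{TX22, Vil25} there is $\sigma_0=(Z,\Ps) \in \Stab^\dagger(S)$ with
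\[ Z=-\ch_2^\beta+\tfrac{\eta^2}{2}\ch_0+i\,f^\ast\eta.\ch_1^\beta, \qquad \ch^\beta=e^{-\beta}\ch, \]
for which $R$, $R'$ and all $\O_x$ lie in $\Ps(1)$. Note that $Z(R)=-r$. We use three further facts from \cite[\S\S 3.3, 3.4, 5.1, 5.4]{Vil25}.
\begin{enumerate}
\item[(a)] Objects of $\Ps(1)$ have rank $\leq 0$. Those of rank zero are supported on the union of $C$ and a finite set.
\item[(b)] Objects of $\Ps(1)$ satisfy $\ch_0\ch_2^\beta \leq 0$.
\item[(c)] There are $\epsilon,b>0$, unchanged by rescaling $\eta$, such that the quadratic form
\[ Q_0=(f_\ast\ch_1^\beta)^2+\epsilon(\ch_1^\beta-f^\ast f_\ast\ch_1^\beta)^2-2\ch_0\ch_2^\beta+\tfrac{b}{\eta^2}(f^\ast\eta.\ch_1^\beta)^2 \]
is non-negative on semistable objects of phase in $(0,1)$.
\end{enumerate}

The extension closure of $R$, $R'$ and the $\O_x$ with $x \notin C$ is a bounded heart on the category of objects supported on $C$ and finitely many points. By (a), these are exactly the stable objects of phase $1$ and rank zero.

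Let $\lambda=\chi(R,-)/n$, so that $\lambda(R)=1$, $\lambda(R')=-1$ and $\lambda(\O_x)=0$. If $B$ is stable of phase $1$ and non-zero rank, then $\Hom^k(R,B)=0$ for $k \leq 0$. The same holds for $k \geq 2$ by Serre duality, because $R \otimes \omega_S=\O_C(n-2)$ is an extension of copies of $R$ and $R'$. Hence
\begin{equation} \label{eq:sign}
\lambda(B) \leq 0 \quad \text{for every stable } B \not\cong R \text{ of phase } 1.
\end{equation}

For $z \in \C$, put $Z_z=Z+(z+r)\lambda$. Then $Z_z(R)=z$ and $Z_z([pt])=-1$. We replace $\eta$ by a large multiple, so that $\Im Z$ is integer-valued, $\eta^2 \geq 2$, and $Q_0$ is negative definite on $\ker Z_z$ for all $z \in [-r,0]$. To see that the last condition can be achieved, note that on $\ker Z_z$ we have
\[ Q_0=(f_\ast\ch_1^\beta)^2+\epsilon(\ch_1^\beta-f^\ast f_\ast\ch_1^\beta)^2-\eta^2\ch_0^2-2(z+r)\ch_0\lambda. \]
The first term is controlled by the Hodge index theorem, and $\lambda$ is a fixed linear combination of $\ch_0$ and $C.\ch_1^\beta$.

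\subsection{Shrinking the mass}

Fix a norm on the numerical Grothendieck group, and put
\[ \nu(B)=\lVert[B]\rVert+\dim\Hom^\ast(R,B)+\dim\Hom^\ast(B,R). \]
This function is subadditive in triangles, and $|\lambda| \leq \nu$. We will keep track of the following condition on a stability condition with central charge $Z_z$.

\begin{condition}[with constants $M,a$] \label{cond}
The object $R$ is stable. Every stable object $B$ other than the shifts of $R$ satisfies $\nu(B) \leq M|Z_z(B)|$ and $|Z_z(B)| \geq a$.
\end{condition}

\begin{lemma} \label{lemma:shrink}
For $z \in [-r,0)$, the charge $Z_z$ and the heart of $\sigma_0$ define a point of $\Stab^\dagger(S)$. It satisfies Condition \ref{cond} with $a=1-|z|$ and with $M$ independent of $z$.
\end{lemma}

\begin{proof}
By \eqref{eq:sign}, $Z_z$ is a stability function. It has the Harder--Narasimhan property, since the heart is noetherian and $\Im Z_z$ is discrete \cite[Proposition 4.10]{MS17}. Let $B \not\cong R$ be a $Z_z$-stable object of the heart. We claim that $m_{\sigma_0}(B)/|Z_z(B)|$ is bounded independently of $B$ and $z$.

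If $B$ has phase $1$, then $|Z_z(B)| \geq |Z(B)|$ by \eqref{eq:sign}. Otherwise, its Harder--Narasimhan factors $B_i$ for $\sigma_0$ have phases in $(0,1)$. By (c) and compactness, there is a uniform $c>0$ with $|Z_t(B_i)| \geq c|Z(B_i)|$ for all $t \in [-r,0]$.

The factors with $\Im Z(B_i) \geq \frac{c}{2}|Z(B_i)|$ have total mass at most $\frac{2}{c}\Im Z(B)$. The others satisfy $|\Re Z_t(B_i)| \geq \frac{c}{2}|Z(B_i)|$ for all $t$, so the sign of their real part is independent of $t$. Those with negative sign form a subobject $B^+$ of $B$, and those with positive sign form a quotient $B^-$. The stability of $B$ gives $|\Re Z_z(B^\pm)| \leq |Z_z(B)|$. Adding up, we get $m_{\sigma_0}(B) \leq \frac{6}{c}|Z_z(B)|$, which proves the claim.

The bound on $\nu$ now follows from the support property of $\sigma_0$, Theorem \ref{teo:moduli}(1) and Serre duality. In particular, the support property holds for all $z \in [-r,0)$. As the heart and the imaginary part are fixed, we get a continuous path in $\Stab(S)$; see \cite{Bay19}.

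Finally, $R'$ has mass $1-|z|$ and $\O_x$ has mass $1$. The stable objects of phase $1$ and non-zero rank have mass at least $\eta^2/2$ by (b) and \eqref{eq:sign}. Those of phase in $(0,1)$ have $\Im Z \geq 1$. This gives the value of $a$.
\end{proof}

\subsection{Rotating the phase}

Let $\langle R \rangle \subset \Db(S)$ be the triangulated subcategory generated by $R$.

\begin{lemma} \label{lemma:rotate}
Fix $j \geq 0$, and let $\rho>0$ be small enough. The path $z=-\rho e^{i\pi\theta}$, $0 \leq \theta \leq j$, lifts to $\Stab^\dagger(S)$, starting at the stability condition of Lemma \ref{lemma:shrink}. At its endpoint, $R[-j]$ is stable of phase $1$. Moreover, $R'$ and each $\O_x$ with $x \notin C$ are isomorphic in $\Db(S)/\langle R \rangle$ to stable objects of phase $1$ different from $R[-j]$.
\end{lemma}

\begin{proof}
We increase $\theta$ in $20j$ steps of size $1/20$. Assume that Condition \ref{cond} holds at $z$, with $M$ independent of $\rho$ and $a=1-O(\rho)$. Let $z'$ be any point of the next step. If $M\rho \leq 1$, then
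\[ |Z_{z'}(B)-Z_z(B)| \leq \tfrac{\pi}{20}|Z_z(B)|<\sin(\pi/16)\,|Z_z(B)| \]
for all stable $B$. By \cite[Theorem 7.1]{Bri07} the step lifts, and the slicing moves by less than $1/16$. We call the stability conditions at $z$ and $z'$ old and new.

Take the new stable factors of $R$, and then their old stable factors. These have phases within $1/8$ of that of $R$, and their charges add up to $z$. Their total mass is thus less than $2\rho<a$. So they are all isomorphic to $R$, and there is only one. Hence $R$ remains stable.

Let $B$ be a new stable object that is not a shift of $R$. Its old stable factors have phases in an interval of length $1/8$. They consist of $h$ copies of a single shift $R[k]$, together with other objects $B_i$. At least one of $\Hom(R[k],B)$ and $\Hom(B,R[k])$ vanishes; say the first, the other case being symmetric. On a heart containing $R[k]$, the function $\dim\Hom(R[k],-)-\dim\Ext^1(R[k],-)$ is superadditive in short exact sequences. It takes the value $1$ on $R[k]$, and it is non-positive on $B$. Therefore $h \leq \sum_i\nu(B_i)$.

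In particular, there is at least one $B_i$. We get $|Z_z(B)| \geq a$ and
\[ \nu(B) \leq (1+\nu(R))\sum_i\nu(B_i) \leq M'|Z_z(B)|, \qquad M'=2(1+\nu(R))M. \]
It follows that $|Z_{z'}(B)| \geq (1-M'\rho)|Z_z(B)|$. For small $\rho$, Condition \ref{cond} therefore holds at $z'$ with constants $2M'$ and $(1-M'\rho)a$. By induction the whole path lifts, and $R$ ends with phase $j+1$.

For the last claim, write $Z^0$ for the charge $Z_z$ at $z=0$. Let $X$ be an old stable object with $Z^0(X)=-1$ and phase $1+O(\rho)$. At the start, $R'$ and the $\O_x$ with $x \notin C$ are such objects. The new stable factors of $X$ have total mass at most $(1+O(\rho))/\cos(\pi/16)$, which is less than twice the new value of $a$. Since $Z^0(R)=0$, exactly one of them, say $X_1$, is not a shift of $R$, and $Z^0(X_1)=-1$.

Condition \ref{cond} gives $Z_{z'}(X_1)=-1+O(\rho)$. As the phase of $X_1$ is within $1/16$ of that of $X$, it is again $1+O(\rho)$. Also, $X_1 \cong X$ in $\Db(S)/\langle R \rangle$. We repeat this at every step. At the end $z$ is real, so the phase is exactly $1$.
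\end{proof}

\subsection{The Grassmannians}

Put $E_0=R'$. The space $\Hom^\ast(R,E_0)$ has dimension $n$ and lies in degree $1$. Define $E_{i+1}$ as the cone of the evaluation map $\Hom^\ast(R,E_i) \otimes R \to E_i$. By induction, $\Hom^\ast(R,E_i)$ has dimension $np^i$ and lies in degree $i+1$, and we have triangles
\[ E_i \to E_{i+1} \to R[-i]^{\oplus np^i}. \]
Write $R_j=R[-j]$. From these triangles we obtain
\begin{equation} \label{eq:Ej}
[pt]=[E_j]+p^j[R_j], \qquad \dim\Ext^1(R_j,E_j)=np^j.
\end{equation}
We also see that $X=E_j$ satisfies
\begin{equation} \label{eq:IC}
\Hom^{\leq 0}(R_j,X)=0=\Hom^{\leq 0}(X,R_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:unbounded}]
Consider the endpoint of the path in Lemma \ref{lemma:rotate}. The vanishing \eqref{eq:IC} holds for $E_j$, for $\O_x$ with $x \notin C$, and for every stable object of phase $1$ other than $R_j$.

Morphisms between two objects $X,X'$ satisfying \eqref{eq:IC} are the same in $\Db(S)$ and in $\Db(S)/\langle R \rangle$. This is the usual argument for intermediate extensions \cite{BBD82}. Namely, every $N \in \langle R \rangle$ fits in a triangle $N^+ \to N \to N^-$, where $N^+$ is built from the $R_j[k]$ with $k \geq 1$, and $N^-$ from those with $k \leq 0$. We have $\Hom(X,N^-)=0$ and $\Hom^k(N^+,X')=0$ for $k \leq 1$. Hence any map $X \to N \to X'$ is zero. In a roof $X \to \tilde X \leftarrow X'$ whose second arrow has cone $N$, we can lift $N^+$ to $\tilde X$ and pass to the cone. This reduces us to $N=N^-$, and then $X \to \tilde X$ lifts to $X'$.

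As $E_j \cong R'$ in the quotient, Lemma \ref{lemma:rotate} shows that $E_j$ and all $\O_x$ with $x \notin C$ are stable of phase $1$. For each subspace $V \subset \Ext^1(R_j,E_j)$ of dimension $p^j$, consider the associated extension
\[ 0 \to E_j \to F_V \to V \otimes R_j \to 0 \]
in $\Ps(1)$. By \eqref{eq:Ej} it has class $[pt]$. We have $\Hom(R_j,F_V)=0$, so every proper non-zero subobject of $F_V$ in $\Ps(1)$ contains $E_j$. It therefore has class $[pt]-k[R_j]$ with $k>0$.

Increase $\theta$ slightly beyond $j$, and let $\sigma$ be the resulting stability condition. All these subobjects now have phase smaller than $1$. By local finiteness of walls, all $F_V$ and all $\O_x$ with $x \notin C$ are $\sigma$-stable. The universal extension defines a morphism $\Gr(p^j,np^j) \to M_\sigma([pt])$. It is injective, because $\Hom(E_j,F_V)=\C$ and $V$ is the kernel of $\Ext^1(R_j,E_j) \to \Ext^1(R_j,F_V)$.
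\end{proof}

\begin{thebibliography}{BPPW22}

\bibitem[AB13]{AB13} D.~Arcara and A.~Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem[AHLH23]{AHLH23} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

\bibitem[Alp13]{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[AP06]{AP06} D.~Abramovich and A.~Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. \textbf{590} (2006).

\bibitem[Art62]{Art62} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962).

\bibitem[Bay19]{Bay19} A.~Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. \textbf{375} (2019).

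\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BM14a]{BM14a} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[BM14b]{BM14b} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem[BPPW22]{BPPW22} N.~Broomhead, D.~Pauksztello, D.~Ploog and J.~Woolf, \emph{Partial compactification of stability manifolds via massless semistable objects}, preprint (2022).

\bibitem[Bri07]{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).

\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

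\bibitem[Cho24]{Cho24} T.-Y.~Chou, \emph{Stability condition on a singular surface and its resolution}, preprint (2024).

\bibitem[DV26]{DV26} U.~Dutta and N.~Vilches, \emph{Contractibility of stability manifolds of surfaces fibered over curves of positive genus}, arXiv:2612.23461.

\bibitem[HLR25]{HLR25} D.~Halpern-Leistner and A.-A.~Robotis, \emph{The space of augmented stability conditions}, preprint (2025).

\bibitem[Ish20]{Ish20} A.~Ishii, \emph{$G$-constellations and the maximal resolution of a quotient surface singularity}, Hiroshima Math. J. \textbf{50} (2020).

\bibitem[IU05]{IU05} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. \textbf{71} (2005).

\bibitem[KO95]{KO95} S.~Kuleshov and D.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995).

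\bibitem[LLL+26]{LLL26} C.~Li, Z.~Liu, Z.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem[MS17]{MS17} E.~Macr\`i and B.~Schmidt, \emph{Lectures on Bridgeland stability}, in Moduli of curves, Springer, 2017.

\bibitem[Ouc26]{Ouc26} G.~Ouchi, \emph{Connected components of spaces of stability conditions on twisted K3 surfaces}, arXiv:2612.44494.

\bibitem[Tod13]{Tod13} Y.~Toda, \emph{Stability conditions and extremal contractions}, Math. Ann. \textbf{357} (2013).

\bibitem[Tod14]{Tod14} Y.~Toda, \emph{Stability conditions and birational geometry of projective surfaces}, Compos. Math. \textbf{150} (2014).

\bibitem[TX22]{TX22} R.~Tramel and B.~Xia, \emph{Bridgeland stability conditions on surfaces with curves of negative self-intersection}, Adv. Geom. \textbf{22} (2022).

\bibitem[Vil25]{Vil25} N.~Vilches, \emph{Stability conditions on surfaces and contractions of curves}, arXiv preprint (2025).

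\end{thebibliography}
\end{document}
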